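\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{{\bf T}}
\newcommand{\Sy}{{\bf S}}
\newcommand{\Lb}{{\bf L}}
\newcommand{\Hc}{{\bf H}}
\newcommand{\M}{{\bf M}}
\newcommand{\A}{\mathcal A}
\newcommand{\Sz}{\mathfrak S}
\newcommand{\ii}{{\bf i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}~~}
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Sharp estimates for singular integrals\\[2mm] of non-convolution type on product spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

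\begin{abstract}
We consider pseudo differential operators with mixed homogeneities on a product of $n$ Euclidean spaces, which Wang proved to be bounded on $\Lb^p$ for $1<p<\infty$. We show that they satisfy a global weak type $\Lb\log^{n-1}\Lb$ inequality and that their $\Lb^p$-norms are $O(\max\{p,p'\}^n)$. Both estimates are optimal. They require no derivative of the symbol in $x$. They hold under a square integrability condition on its oscillation, and this condition is necessary for the class to be bounded on even one $\Lb^p$-space.
\end{abstract}

\section{Introduction}

Compositions of Calder\'on--Zygmund operators with different homogeneities were studied by Phong and Stein \cite{PS}, who examined their behavior near $\Lb^1$. The algebras that such operators generate were described by Nagel, Ricci, Stein and Wainger \cite{NRSW}. The corresponding Littlewood--Paley theory was developed by Hejna, Nagel and Ricci \cite{HNR}. This paper concerns operators of this kind whose symbols may oscillate rapidly in $x$.

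Let $\R^N=\R^{N_1}\times\cdots\times\R^{N_n}$ with $n\ge2$, and let
\begin{equation}\label{T}
\T f(x)=\T_\sigma f(x)=\int_{\R^N}e^{2\pi\ii x\cdot\xi}\sigma(x,\xi)\widehat f(\xi)\,d\xi .
\end{equation}
Following a suggestion of Stein, Wang \cite{W} introduced the class $\Sy_\rho$, $0<\rho<1$, defined by
\begin{equation}\label{Wang}
\big|\p_\xi^\alpha\p_x^\beta\sigma(x,\xi)\big|\le C_{\alpha\beta}\,(1+|\xi|)^{\rho|\beta|}\prod_{i=1}^n\big(1+|\xi_i|+|\xi|^\rho\big)^{-|\alpha_i|}.
\end{equation}
His theorem says that these operators are bounded on $\Lb^p$ for $1<p<\infty$ and form an algebra. We determine their behavior at $p=1$, the growth of their norms in $p$, and the amount of regularity in $x$ that is really needed.

We allow a general mixture of homogeneities. Fix numbers $\rho_{ij}\ge0$ such that
\begin{equation}\label{matrix}
\rho_{ii}=1,\qquad \rho_{ij}\rho_{jk}\le\rho_{ik},\qquad \rho_{ij}\rho_{ji}<1\quad(i\ne j),
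\end{equation}
and put
\begin{equation}\label{r}
r_i(\xi)=\max_{1\le j\le n}(1+|\xi_j|)^{\rho_{ij}} .
\end{equation}
If $\rho_{ij}=\rho$ for all $i\neq j$, then $r_i$ is comparable to $1+|\xi_i|+|\xi|^\rho$, as in (\ref{Wang}). Matrices with positive entries correspond to the standard matrices of \cite{HNR}. Zero entries give the local product and flag structures.

$\diamond$ {\small The letters $C,c$ denote positive constants. They may depend on the dimensions, on the parameters of the symbol class and on the constants in the symbol estimates. Dependence on $p$ is always shown. We write $A\sim B$ for $cA\le B\le CA$, and $p'=p/(p-1)$.}

For $J\subset\{1,\ldots,n\}$, let $D^J_h=\prod_{j\in J}D^j_{h_j}$, where $D^j_{h_j}u(x)=u(x_1,\ldots,x_j+h_j,\ldots,x_n)-u(x)$. A {\it gauge} is a family $\ve=(\ve_J)$ of Borel functions $\ve_J\colon\R^N\to(0,1]$ with two properties.

$\bullet$ $\ve_\emptyset=1$, and $\ve_J\le\ve_{J'}$ when $J'\subset J$.

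$\bullet$ For every $A\ge1$, we have $\ve_J(\xi)\le C_A\ve_J(\eta)$ if $A^{-1}\le r_i(\xi)/r_i(\eta)\le A$ for all $i$.

\head{Symbol class $\Sy(\ve)$:} A Borel function $\sigma(x,\xi)$, smooth in $\xi$, belongs to $\Sy(\ve)$ if
\begin{equation}\label{class}
\big|D_h^J\p_\xi^\alpha\sigma(x,\xi)\big|\le C_\alpha\,\ve_J(\xi)\prod_{i=1}^nr_i(\xi)^{-|\alpha_i|}
\qquad\hbox{whenever}\quad |h_j|\le\frac1{r_j(\xi)},\ \ j\in J,
\end{equation}
for all $\alpha$ and all $J$, including $J=\emptyset$. The differences act on $x$.

\head{Oscillation condition:} For every nonempty $J$,
\begin{equation}\label{osc}
\sup_{\xi_{J^c}}\ \int\ve_J(\xi)^2\prod_{j\in J}\frac{d\xi_j}{r_j(\xi)^{N_j}}<\infty .
\end{equation}
Here the integral is over $\xi_J=(\xi_j)_{j\in J}$, and the supremum is over the other variables.

Let $\Sz f=(\sum_t|\Delta_tf|^2)^{1/2}$, where $\Delta_t$ is the Littlewood--Paley projection to the frequencies with $r_i(\xi)\sim2^{t_i}$, $i=1,\dots,n$. It is defined in Section 2.

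\head{Theorem One} {\it Let $\ve$ be a gauge.

{\rm(a)} Suppose that (\ref{osc}) holds and $\sigma\in\Sy(\ve)$. Then
\begin{equation}\label{Lp}
\|\T f\|_{\Lb^p}\le C\max\{p,p'\}^n\,\|f\|_{\Lb^p},\qquad1<p<\infty .
\end{equation}
Moreover, for $f\in\Lb^2$ and $\lambda>0$,
\begin{equation}\label{weak}
\big|\{|\T f|>\lambda\}\big|+\big|\{|\T^*f|>\lambda\}\big|\le C\int_{\R^N}\frac{|f|}\lambda\log^{n-1}\Big(e+\frac{|f|}\lambda\Big)dx,
\end{equation}
\begin{equation}\label{Hardy}
\|\T f\|_{\Lb^p}\le C_p\,\|\Sz f\|_{\Lb^p},\qquad0<p\le1 .
\end{equation}

{\rm(b)} If (\ref{osc}) fails, then there is a $\sigma\in\Sy(\ve)$ for which $\T$ is unbounded on every $\Lb^p$, $1<p<\infty$.

{\rm(c)} The estimates (\ref{Lp}) and (\ref{weak}) are optimal. There is a symbol $\sigma_0(\xi)$, lying in every $\Sy(\ve)$, such that $\|\T_{\sigma_0}\|_{\Lb^p\to\Lb^p}\ge c\max\{p,p'\}^n$ for $1<p<\infty$. If $\Psi(0)=0$ and $|\{|\T_{\sigma_0}f|>1\}|\le\int\Psi(|f|)$ for all simple $f\in\Lb^2$, then $\Psi(u)\ge c\,u\log^{n-1}u$ for all large $u$.}

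\medskip
For the usual scales of regularity, condition (\ref{osc}) can be made explicit. Let $\delta=(\delta_{ij})$ be any nonnegative matrix and put $\vartheta_i(\xi)=\max_jr_j(\xi)^{\delta_{ij}}$. Let $\omega\colon[0,\infty)\to[0,1]$ be concave and nondecreasing, and suppose that it vanishes exactly at $0$.

\head{Symbol classes $\Sy^\omega_\delta$ and $\Sy^\infty_\delta$:} We write $\sigma\in\Sy^\omega_\delta$ if (\ref{class}) holds for $J=\emptyset$ and
\begin{equation}\label{omega class}
\big|\p_\xi^\alpha\sigma(x+h,\xi)-\p_\xi^\alpha\sigma(x,\xi)\big|\le C_\alpha\,\omega\Big(\sum_{i=1}^n\vartheta_i(\xi)|h_i|\Big)\prod_{i=1}^nr_i(\xi)^{-|\alpha_i|}
\end{equation}
for all $\alpha,h$. We write $\sigma\in\Sy_\delta^\infty$ if $|\p_\xi^\alpha\p_x^\beta\sigma|\le C_{\alpha\beta}\prod_i\vartheta_i^{|\beta_i|}r_i^{-|\alpha_i|}$ for all $\alpha,\beta$.

\head{Theorem Two} {\it Fix $1<p<\infty$.

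{\rm(a)} All operators with symbols in $\Sy_\delta^\omega$ are bounded on $\Lb^p$ if and only if
\begin{equation}\label{D1}
\delta_{ii}<1\quad\hbox{for all }i,\qquad\delta_{ij}\le\rho_{ij}\quad\hbox{for all }i\ne j,
\end{equation}
and
\begin{equation}\label{D2}
\int_0^1\omega(s)^2\log^{n-1}\Big(\frac1s\Big)\frac{ds}s<\infty .
\end{equation}
In that case they satisfy (\ref{Lp})--(\ref{Hardy}).

{\rm(b)} All operators with symbols in $\Sy_\delta^\infty$ are bounded on $\Lb^p$ if and only if (\ref{D1}) holds. In that case they satisfy (\ref{Lp})--(\ref{Hardy}) and form an algebra closed under adjoints.}

\begin{remark}
Wang's class $\Sy_\rho$ is $\Sy^\infty_\delta$ with $\rho_{ij}=\rho$ for $i\ne j$ and $\delta_{ij}=\rho$ for all $i,j$. It contains $\sigma_0$, so (\ref{Lp}) and (\ref{weak}) are sharp for it. By Theorem Two, an $x_i$-derivative in (\ref{Wang}) may cost $(1+|\xi|)^\rho+|\xi_i|^\theta$ for any $\theta<1$. In this expression one can neither take $\theta=1$ nor increase $\rho$. Smoothness in $x$ can also be replaced by a modulus $\omega(s)\sim\log^{-\gamma}(1/s)$, exactly when $\gamma>n/2$.
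\end{remark}

The closest earlier work is as follows. The memoir \cite{NRSW} proves $\Lb^p$-boundedness and the algebra property for kernels depending smoothly on $x$. It also exhibits kernels with distribution function $\lambda^{-1}\log^{n-1}\lambda$, and our $\sigma_0$ is an example of that type. For smooth product multipliers, the growth $(p')^n$ is due to Wojciechowski \cite{Woj}. Local weak type estimates on product spaces are due to R.~Fefferman \cite{RF} and Workman \cite{Wor}, and global ones to Cowling, Lee, Li and Pipher \cite{CLLP}. Bakas and Parissis \cite{BP} recently found the sharp local endpoint $\Lb\log^{3n/2-1}\Lb$ and the sharp growth $(p')^{3n/2}$ for the rougher Marcinkiewicz multipliers. These weak type results concern two parameters or translation invariant operators. Product $H^p$ estimates were proved by Carbery and Seeger \cite{CS}, and square functions like $\Sz$ define the local Hardy space of \cite{HNR}. Square Dini conditions go back to Coifman and Meyer \cite{CM} for one parameter, and to Yamazaki \cite{Y} for parabolic and product symbols.

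From \cite{W} and \cite{HNR} we take the decomposition into intersections of $n$ shells. We also use the elementary symbols of \cite{CM} and the selection of rectangles of Chang and Fefferman \cite{CF}. The algebra property comes from H\"ormander's calculus \cite{Ho}, whose hypotheses we verify. The main new step is a splitting of each elementary operator into $2^n$ parts, one for each $I\subset\{1,\dots,n\}$. Each part factors into an $|I|$-parameter product operator and $n-|I|$ one-parameter square functions, and (\ref{osc}) is exactly what bounds the coefficients in this factorization. We work only with symbols, and no result of \cite{W} is assumed.

Section 2 sets up the dyadic decomposition. Section 3 identifies (\ref{osc}) with (\ref{D1})--(\ref{D2}) and treats the algebra. Section 4 gives the endpoint estimate for a model operator. Sections 5 and 6 reduce $\T$ to this model. Section 7 contains the examples. Two Littlewood--Paley inequalities used in Section 4 are proved in Section 8.

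\section{Combinatorial estimates for the dyadic decomposition}

Let $\N=\{0,1,2,\ldots\}$. For a tuple $t$ of scales, we write $|t|=\max_i|t_i|$, $t_I=(t_i)_{i\in I}$ and $2^t\xi=(2^{t_i}\xi_i)_i$. A maximum over the empty set is $0$. The first coordinate vector of $\R^{N_i}$ is denoted by $e_i$. From (\ref{matrix}) we have
\begin{equation}\label{rr}
r_j(\xi)^{\rho_{ij}}\le r_i(\xi).
\end{equation}

\begin{lemma}\label{chain}
Let $0\le\theta<1$, $k\ge0$ and $t,v\in[0,\infty)^n$. Suppose that
\begin{equation}\label{chain hyp}
t_i\le k+\max\Big\{v_i,\ \theta t_i,\ \max_{j\ne i}\rho_{ij}t_j\Big\}\qquad\hbox{for all }i.
\end{equation}
Then $t_i\le C_\theta k+\max_j\rho_{ij}v_j$ for all $i$.
\end{lemma}

\noindent{\bf Proof:} We walk through the indices, starting from $i$. Suppose that we are at $a$. If the maximum in (\ref{chain hyp}) is $v_a$ or $\theta t_a$, then $t_a\le v_a+k/(1-\theta)$, and we stop. Otherwise we move to an index $b\ne a$ with $t_a\le k+\rho_{ab}t_b$.

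We also stop on reaching an index $a$ for the second time. If $b$ followed $a$ on the first visit, then going around the cycle and using (\ref{matrix}) gives $t_a\le Ck+\rho_{ab}\rho_{ba}t_a$. Hence $t_a\le Ck$.

So the walk ends within $n$ steps, at an index $a$ with $t_a\le v_a+C_\theta k$. By (\ref{matrix}), the inequalities along the walk combine to $t_i\le Ck+\rho_{ia}t_a$. \eop

\begin{lemma}\label{slow}
If $|\eta_j-\xi_j|\le r_j(\xi)/2$ for all $j$, then $r_i(\eta)\sim r_i(\xi)$ for all $i$.
\end{lemma}

\noindent{\bf Proof:} We have $1+|\eta_j|\le2r_j(\xi)$, so $r_i(\eta)\le Cr_i(\xi)$ by (\ref{rr}). For the reverse inequality, we may assume $1<r_i(\xi)=(1+|\xi_j|)^{\rho_{ij}}$ for some $j$. Then (\ref{rr}) forces $r_j(\xi)=1+|\xi_j|$, and so $1+|\eta_j|\ge(1+|\xi_j|)/2$. \eop

Fix an even $\varphi\in C_c^\infty(\R)$ which is nonincreasing on $[0,\infty)$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Put $\phi(y)=\varphi(|y|)-\varphi(2|y|)$. Define
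\[
\pi^i_k(\xi)=\prod_{j\colon\rho_{ij}>0}\varphi\big(2^{-k/\rho_{ij}}|\xi_j|\big)\quad(k\ge0),\qquad\pi^i_k=0\quad(k<0).
\]
Fix an integer $\kappa\ge\max\rho_{ij}$, so that $\pi^i_{k+\kappa}=1$ on $\supp\pi^i_k$. For $t\in\N^n$, let
\begin{equation}\label{phi t}
\phi^i_k=\pi^i_k-\pi^i_{k-1},\qquad\phi_t=\prod_{i=1}^n\phi^i_{t_i},\qquad\widetilde\phi_t=\prod_{i=1}^n\big(\pi^i_{t_i+\kappa}-\pi^i_{t_i-1-\kappa}\big),\qquad\widehat{\Delta_tf}=\phi_t\widehat f .
\end{equation}
Then $\widetilde\phi_t\phi_t=\phi_t$. On $\supp\widetilde\phi_t$ we have $r_i\sim2^{t_i}$ and $|\xi_i|\le2^{t_i+\kappa+1}$.

\head{Index class $\Hc$:} We write $t\in\Hc$ if $\phi_t$ is not identically zero. The {\it free indices} of $t\in\Hc$ form the set
\[
F(t)=\Big\{i\colon\ t_i\ge1+\max_{j\ne i}\rho_{ij}(t_j+1)\Big\}.
\]

For $t\in\Hc$, (\ref{rr}) gives $\rho_{ij}t_j\le t_i+C$. A $\xi_j$-derivative of the $i$-th factor of $\widetilde\phi_t$ vanishes if $\rho_{ij}=0$. Otherwise it gains $C2^{-t_i/\rho_{ij}}\le C2^{-t_j}$. Hence
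\begin{equation}\label{phi der}
\big|\p^\alpha\widetilde\phi_t\big|\le C_\alpha\prod_i2^{-t_i|\alpha_i|},\qquad t\in\Hc .
\end{equation}

\begin{lemma}\label{free}
Let $t\in\Hc$. Then
\begin{equation}\label{determined}
\Big|t_j-\max_{i\in F(t)}\rho_{ji}t_i\Big|\le C\qquad\hbox{for all }j.
\end{equation}
If $I\subset F(t)$, then
\begin{equation}\label{factor}
\phi_t(\xi)=\prod_{i\in I}\phi(2^{-t_i}\xi_i)\prod_{j\notin I}\phi^j_{t_j}(\xi).
\end{equation}
\end{lemma}

\noindent{\bf Proof:} The lower bound for $t_j$ in (\ref{determined}) was noted above. The upper bound is Lemma \ref{chain}, with $\theta=0$, $k=C$, $v_i=t_i$ for $i\in F(t)$ and $v_i=0$ otherwise.

Both sides of (\ref{factor}) vanish unless $|\xi_j|\le2^{t_j+1}$ for all $j$. Take such a $\xi$ and let $i\in I$. Then $t_i\geq1$, and $|\xi_j|\le2^{(t_i-1)/\rho_{ij}}$ for each $j\ne i$ with $\rho_{ij}>0$. The corresponding factors of $\pi^i_{t_i}$ and $\pi^i_{t_i-1}$ equal $1$. Therefore $\phi^i_{t_i}(\xi)=\phi(2^{-t_i}\xi_i)$. \eop

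For $t\in\Hc$, let $\ve_J[t]$ be the supremum of $\ve_J$ on $\supp\widetilde\phi_t$.

\begin{lemma}\label{sum}
Suppose that (\ref{osc}) holds. For every $I\subset\{1,\dots,n\}$ and $s\in\N^I$,
\[
\sum_{t\in\Hc\colon\ t_I=s,\ F(t)\supset I}\ve_{F(t)\setminus I}[t]^2\le C .
\]
\end{lemma}

\noindent{\bf Proof:} Fix $J$ disjoint from $I$, and consider the terms with $F(t)=I\cup J$. By (\ref{determined}), at most $C$ of them share the same $t_J$. This settles the case $J=\emptyset$.

If $J\ne\emptyset$, fix $\xi_i=2^{s_i}e_i$ for $i\in I$ and $\xi_i=0$ for $i\notin I\cup J$. Consider the set of $\xi_J$ with $2^{t_j}\le|\xi_j|<2^{t_j+1}$ for $j\in J$. On this set, (\ref{determined}) gives $r_i(\xi)\sim2^{t_i}$ for all $i$. So $\ve_J[t]^2$ is at most $C$ times the part of the integral (\ref{osc}) taken over this set. These sets are disjoint for different $t_J$. \eop

We shall also need the following sets. Given $J\neq\emptyset$ and $\xi_{J^c}$, write $d\mu_J=\prod_{j\in J}r_j^{-N_j}d\xi_j$ and
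\begin{equation}\label{W}
W_u=\big\{\xi_J\colon\ 2^{u_j}\le r_j(\xi)<2^{u_j+1},\ j\in J\big\},\qquad u\in\N^J .
\end{equation}
Since $|\xi_j|\le r_j(\xi)$, we have $\mu_J(W_u)\le C$.

\section{Classification of symbols}

Given $\omega$ and $\delta$, define
\begin{equation}\label{gauge}
\ve_\emptyset=1,\qquad\ve_J=\min_{j\in J}\,\omega(\vartheta_j/r_j)\quad(J\neq\emptyset).
\end{equation}
This is a gauge, because $\omega(As)\le A\omega(s)$ for $A\ge1$. A mixed difference is bounded by $2^{n-1}$ times the supremum of any one of its first differences. Hence $\Sy^\omega_\delta\subset\Sy(\ve)$. Also $\Sy_\delta^\infty\subset\Sy_\delta^\omega$ for $\omega(s)=\min\{s,1\}$.

Consider the open cone
\begin{equation}\label{cone}
\Gamma=\big\{v\in(0,\infty)^n\colon\ v_i>\rho_{ij}v_j\ \hbox{ for all }i\ne j\big\}.
\end{equation}
It contains the vector $(\sum_l\rho_{il})_i$. Indeed, $\rho_{ij}\rho_{jl}\le\rho_{il}$ for all $l$, with strict inequality when $l=i\ne j$. We fix $\tau\in\Gamma$ with $|\tau|=1/2$.

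\begin{lemma}\label{classify}
The gauge (\ref{gauge}) satisfies (\ref{osc}) if and only if (\ref{D1}) and (\ref{D2}) hold. If (\ref{D1}) fails, then (\ref{osc}) fails for some $J=\{i\}$, even when the integral is restricted to $\{\vartheta_i\ge r_i\}$.
\end{lemma}

\noindent{\bf Proof:} Since $\omega$ is monotone, (\ref{D2}) is equivalent to
\begin{equation}\label{D2'}
\sum_{m\ge0}2^{mn}\omega\big(2^{-2^m}\big)^2<\infty .
\end{equation}

{\bf 1.} Assume (\ref{D1}) and (\ref{D2}). Fix $J\ne\emptyset$ and $\xi_{J^c}$. For $k\ge1$, let $E_k$ be the set of $\xi_J$ with $r_j\le2^k\vartheta_j$ for all $j\in J$. Put $t_i=\log_2r_i(\xi)$. Put $v_i=\log_2(1+|\xi_i|)$ for $i\notin J$, and $v_i=0$ for $i\in J$. On $E_k$, (\ref{chain hyp}) holds with $\theta=\max\delta_{ii}$. Hence
\[
\max_i\rho_{ji}v_i\le t_j\le\max_i\rho_{ji}v_i+Ck .
\]
The vector $v$ does not depend on $\xi_J$. Thus $E_k$ meets at most $Ck^n$ of the sets $W_u$, and $\mu_J(E_k)\le Ck^n$. Outside $E_k$ we have $\ve_J\le\omega(2^{-k})$. Therefore
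\[
\int\ve_J^2\,d\mu_J\le\mu_J(E_1)+\sum_{m\ge0}\omega\big(2^{-2^m}\big)^2\mu_J(E_{2^{m+1}})\le C .
\]

{\bf 2.} For the converse, put $v_i=\log_2(1+|\xi_i|)$ for all $i$. In the region where $v\in\Gamma\cap[1,\infty)^n$, we have $r_i=2^{v_i}$, and the radial part of $r_j^{-N_j}d\xi_j$ is comparable to $dv_j$.

If $\delta_{ii}\ge1$, let $\Gamma'=\Gamma$. If $\delta_{ij}>\rho_{ij}$ for some $j\ne i$, let $\Gamma'=\{v\in\Gamma\colon v_i<\delta_{ij}v_j\}$. The latter cone contains $(\rho_{lj})_l+a\tau$ for small $a>0$. In both cases $\vartheta_i\ge r_i$ and $\ve_{\{i\}}\ge\omega(1)$ when $v\in\Gamma'$. A nonempty open cone contains arbitrarily large cubes, so (\ref{osc}) fails for $J=\{i\}$ as claimed.

Finally, let $J=\{1,\ldots,n\}$. Since $\vartheta_j\ge1$, we have $\ve_J\ge\omega(2^{-|v|})$ for $v\in\Gamma$. Let $Q\subset\Gamma$ be a small cube centered at $\tau$. Integrating over the disjoint cubes $2^mQ$, for large $m$, shows that (\ref{osc}) implies (\ref{D2'}). \eop

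\begin{lemma}\label{algebra}
Under (\ref{D1}), the operators with symbols in $\Sy^\infty_\delta$ form an algebra closed under adjoints.
\end{lemma}

\noindent{\bf Proof:} The class $\Sy_\delta^\infty$ is H\"ormander's $S(1,g)$, where the metric $g$ and its symplectic dual $g'$ are
\[
g=\sum_i\big(\vartheta_i^2|dx_i|^2+r_i^{-2}|d\xi_i|^2\big),\qquad g'=\sum_i\big(r_i^2|dx_i|^2+\vartheta_i^{-2}|d\xi_i|^2\big).
\]
We use Theorems 18.5.4 and 18.5.10 of \cite{Ho}. They apply to a slowly varying, temperate metric with $g\le g'$ which is invariant under $d\xi\mapsto-d\xi$. They show that the standard and Weyl quantizations of $S(1,g)$ give the same set of operators, and that this set is closed under composition. It is closed under adjoints because taking the adjoint conjugates the Weyl symbol.

By (\ref{D1}) and (\ref{rr}), $\vartheta_i\le r_i$, so $g\le g'$. Slow variation follows from Lemma \ref{slow}. For temperateness it suffices to prove
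\[
A^{-C}\le r_i(\eta)/r_i(\xi)\le A^C,\qquad A=1+\sum_j|\xi_j-\eta_j|/\vartheta_j(\xi).
\]
The upper bound follows from $1+|\eta_j|\le Ar_j(\xi)$ and (\ref{rr}). Next, $1+|\xi_i|\le A\max\{1+|\eta_i|,\vartheta_i(\xi)\}$. So (\ref{chain hyp}) holds with $t_i=\log_2r_i(\xi)$, $v_i=\log_2(1+|\eta_i|)$, $k=\log_2A$ and $\theta=\max\delta_{ii}$. Lemma \ref{chain} gives the lower bound. \eop

\section{A fundamental lemma}

Functions in this section take values in separable Hilbert spaces, whose norms are written $|\cdot|$. Let
\[
\Phi_k(u)=u\log^{k-1}(e+u),\qquad k=1,2,\ldots .
\]
For a linear operator $A\colon\Lb^2(\R^N;X)\to\Lb^2(\R^N;Y)$, let $[A]_k$ be the least $B\ge0$ such that
\begin{equation}\label{bracket}
\|Af\|_{\Lb^2}\le B\|f\|_{\Lb^2}\quad\hbox{and}\quad\big|\{|Af|>B\}\big|\le\int\Phi_k(|f|)\qquad\hbox{for all }f\in\Lb^2 .
\end{equation}
This quantity is homogeneous in $A$. Note that $\Phi_k(au)\le a\Phi_k(u)$ for $0\le a\le1$. So a constant in front of the integral in (\ref{bracket}) can be absorbed into $B$.

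\begin{lemma}\label{calculus}
{\rm(i)} If $[A]_k\le1$, then $\int\min\{|Af|^2,|Af|^{1/2}\}\le C_k\int\Phi_k(|f|)$.

{\rm(ii)} $[\sum_mA_m]_k^{1/2}\le\sum_m[A_m]_k^{1/2}$.

{\rm(iii)} $[AA']_{k+l}\le C_{kl}[A]_k[A']_l$.

{\rm(iv)} $\|A\|_{\Lb^p\to\Lb^p}\le C_k(p-1)^{-k}[A]_k$ for $1<p\le2$.
\end{lemma}

\noindent{\bf Proof:} (i) The left side is at most $C\sum_{m\in\Z}\min\{2^{2m},2^{m/2}\}\int\Phi_k(2^{-m}|f|)$. Now use $\Phi_k(2^{-m}u)\le C2^{-m}(1+|m|)^{k-1}\Phi_k(u)$.

(ii) Let $b_m=[A_m]_k^{1/2}$ and $b=\sum b_m$. The $\Lb^2$-bound is clear, and
\[
\Big|\Big\{\Big|\sum_mA_mf\Big|>b^2\Big\}\Big|\le\sum_m\big|\{|A_mf|>bb_m\}\big|\le\sum_m\int\Phi_k\Big(\frac{b_m}b|f|\Big)\le\int\Phi_k(|f|).
\]

For the remaining parts, assume $[A]_k=[A']_l=1$. Splitting $f$ at height $\lambda$ gives
\begin{equation}\label{split}
\big|\{|Af|>2\lambda\}\big|\le\int_{|f|>\lambda}\Phi_k(|f|/\lambda)+\lambda^{-2}\int_{|f|\le\lambda}|f|^2 .
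\end{equation}

(iii) Apply (\ref{split}) to $A'f$ with $\lambda=1$. We get
\[
\big|\{|AA'f|>2\}\big|\le C\int_{|A'f|\le2}|A'f|^2+C\sum_{m\ge0}2^m(1+m)^{k-1}\big|\{|A'f|>2^{m+1}\}\big| .
\]
The first term is handled by (i). In the second, use (\ref{split}) for $A'$ with $\lambda=2^m$. A point where $|f|=u$ contributes at most
\[
\sum_{1\le2^m<u}(1+m)^{k-1}\Phi_l(u)+\sum_{2^m\ge\max\{1,u\}}(1+m)^{k-1}2^{-m}u^2\le C\Phi_{k+l}(u).
\]

(iv) Let $p\le3/2$. Integrating (\ref{split}) against $\lambda^{p-1}d\lambda$ gives
\[
\|Af\|_{\Lb^p}^p\le C\Big(1+\int_1^\infty u^{-p}\log^{k-1}(e+u)\,du\Big)\|f\|_{\Lb^p}^p\le C(p-1)^{-k}\|f\|_{\Lb^p}^p .
\]
The range $3/2\le p\le2$ follows by interpolation. \eop

We next state two Littlewood--Paley inequalities, which are proved in Section 8. Write $\|\Theta\|_{(M)}=\sup_{y,\,|\alpha|\le M}(1+|y|)^M|\p^\alpha\Theta(y)|$. Convolution with a function of some of the variables is taken in those variables only.

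\begin{lemma}\label{LP1}
Let $E$ be a product of some of the spaces $\R^{N_i}$, and let $\Lambda$ be a diagonal matrix on $E$ with diagonal entries greater than $1$. Let $\Theta$ be a Schwartz function on $E$ of integral zero, with values in a Hilbert space $Z$. Put $\Theta_k(y)=(\det\Lambda)^k\Theta(\Lambda^ky)$. Then $Gf=(\Theta_k*f)_{k\in\Z}$, as a map from $\Lb^2(\R^N;X)$ to $\Lb^2(\R^N;\ell^2(Z\otimes X))$, satisfies
\[
[G]_1+[G^*]_1\le C\|\Theta\|_{(M)} .
\]
Here $C$ and $M$ depend only on $N$ and $\Lambda$.
\end{lemma}

Let $I\ne\emptyset$. Given functions $\psi^i$ on $\R^{N_i}$, $i\in I$, we write
\[
\psi_s(y)=\prod_{i\in I}2^{s_iN_i}\psi^i(2^{s_i}y_i),\qquad s\in\N^I .
\]
For a finite family of functions $h_s\in\Lb^2(\R^N;Y)$, define the area function
\begin{equation}\label{area}
\A(x)=\Big(\sum_s\int_{Q_I}|h_s(x+2^{-s}z)|^2dz\Big)^{1/2},\qquad Q_I=\prod_{i\in I}[-1,1]^{N_i}.
\end{equation}

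\begin{lemma}\label{LP2}
Let $0<q<2$. There is an $M=M(N,q)$ such that, if the $\psi^i$ are Schwartz functions of integral zero with $\|\psi^i\|_{(M)}\le1$, then
\[
\Big|\Big\{\Big|\sum_s\psi_s*h_s\Big|>1\Big\}\Big|\le C_q\int\min\{\A^2,\A^q\} .
\]
\end{lemma}

\head{Lemma One} {\it Let $I\neq\emptyset$, and let $\psi^i,\chi^i$, $i\in I$, be Schwartz functions of integral zero. Let $b_s(x)\colon X\to Y$ be a finite family of measurable operator valued functions. Then
\begin{equation}\label{model}
Vf=\sum_s\psi_s*\big(b_s\,(\chi_s*f)\big)
\end{equation}
satisfies
\[
[V]_{|I|}+[V^*]_{|I|}\le C\sup_{s,x}\|b_s(x)\|\prod_{i\in I}\|\psi^i\|_{(M)}\|\chi^i\|_{(M)},
\]
where $C$ and $M$ depend only on $N$.}

\medskip
\noindent{\bf Proof:} The adjoint has the same form as $V$, so we only consider $V$. Normalize all factors on the right side to be $1$. The $\Lb^2$-bound follows from Plancherel's theorem.

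Let $G_i$ be the operator of Lemma \ref{LP1} with $E=\R^{N_i}$, $\Lambda=2\,{\rm Id}$, $Z=\Lb^2([-1,1]^{N_i})$ and $\Theta(y)=\chi^i(y+\cdot)$. Let $G$ be the composition of the $G_i$, $i\in I$. Then $[G]_{|I|}\le C$ by Lemma \ref{calculus}(iii), and
\[
|Gf(x)|^2=\sum_{s\in\Z^I}\int_{Q_I}|\chi_s*f(x+2^{-s}z)|^2dz .
\]
So the area function of $h_s=b_s(\chi_s*f)$ is at most $|Gf|$. Lemma \ref{LP2} with $q=1/2$ and Lemma \ref{calculus}(i) now give
\[
\big|\{|Vf|>1\}\big|\le C\int\min\{|Gf|^2,|Gf|^{1/2}\}\le C\int\Phi_{|I|}(|f|).
\]
\eop

\section{Estimates on partial operators}

In this section (\ref{osc}) holds and $\sigma\in\Sy(\ve)$. Let $t\in\Hc$. We expand $\xi\mapsto\sigma(x,2^t\xi)\widetilde\phi_t(2^t\xi)$ in a Fourier series on the centered cube of side $2^{\kappa+3}$. Since $\widetilde\phi_t\phi_t=\phi_t$, this gives
\begin{equation}\label{elementary}
\T\Delta_tf(x)=\sum_{\nu\in2^{-\kappa-3}\Z^N}a_t^\nu(x)\,\Delta_tf(x+2^{-t}\nu).
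\end{equation}
For all $J$, $h$ and $K$, the coefficients satisfy
\begin{equation}\label{coeff}
\big|D_h^Ja_t^\nu(x)\big|\le C_K(1+|\nu|)^{-K}\,\ve_J[t]\prod_{j\in J}\big(1+2^{t_j}|h_j|\big).
\end{equation}
For $|h_j|\le c2^{-t_j}$, this follows from (\ref{class}), (\ref{phi der}) and integration by parts in $\xi$. For general $h$, divide each $h_j$ into at most $C(1+2^{t_j}|h_j|)$ equal steps of that size.

Define $\eta^i$ on $\R^{N_i}$ by $\widehat{\eta^i}=\varphi(8|\cdot|)$. Let $P_{t,i}$ be convolution in $x_i$ with $2^{t_iN_i}\eta^i(2^{t_i}\cdot)$. It restricts the spectrum to $|\xi_i|\le2^{t_i-2}$. For $t\in\Hc$ and $I\subset F(t)$, put
\begin{equation}\label{a tI}
a^\nu_{t,I}=\prod_{i\in I}P_{t,i}\prod_{j\in F(t)\setminus I}(1-P_{t,j})\ a^\nu_t .
\end{equation}
In all other cases put $a^\nu_{t,I}=0$. Then $a^\nu_t=\sum_Ia^\nu_{t,I}$. Since $\int\eta^j=1$,
\[
(1-P_{t,j})u=-\int D^j_{-2^{-t_j}z}u\ \eta^j(z)\,dz .
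\]
Hence (\ref{coeff}) gives $|a^\nu_{t,I}|\le C_K(1+|\nu|)^{-K}\ve_{F(t)\setminus I}[t]$. By Lemma \ref{sum},
\begin{equation}\label{l2}
\Big(\sum_{t\colon t_I=s}|a^\nu_{t,I}(x)|^2\Big)^{1/2}\le C_K(1+|\nu|)^{-K},\qquad s\in\N^I,\quad x\in\R^N .
\end{equation}

Fix $L\in\N$. The partial operators are
\begin{equation}\label{partial}
\T^\nu_If=\sum_{s\in\N^I}h_s,\qquad h_s(x)=\sum_{|t|\le L,\ t_I=s}a^\nu_{t,I}(x)\,\Delta_tf(x+2^{-t}\nu).
\end{equation}
For $I=\emptyset$ there is a single function $h_s$. All constants below are independent of $L$.

Let $i\in I$. By (\ref{factor}), each $\Delta_tf$ that contributes to $h_s$ has spectrum in $2^{s_i-1}\le|\xi_i|\le2^{s_i+1}$. Its coefficient has spectrum in $|\xi_i|\le2^{s_i-2}$. So $h_s$ has spectrum in $2^{s_i-2}\le|\xi_i|\le2^{s_i+2}$. For $I\ne\emptyset$, it follows that
\begin{equation}\label{reproduce}
h_s=\psi_s*h_s,\qquad\hbox{where}\quad\widehat{\psi^i}=\varphi(|\cdot|/4)-\varphi(8|\cdot|).
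\end{equation}

\begin{lemma}\label{partial weak}
For every $K$, we have $[\T^\nu_I]_n+[(\T^\nu_I)^*]_n\le C_K(1+|\nu|)^{-K}$.
\end{lemma}

\noindent{\bf Proof:} For $j\notin I$, let $U_j$ be the $\ell^2(\N)$-valued multiplier operator whose $k$-th component has symbol $e^{2\pi\ii2^{-k}\nu_j\cdot\xi_j}\phi^j_k(\xi)$. The components with $k\ge1$ are as in Lemma \ref{LP1}. Here $E$ is the product of the $\R^{N_l}$ with $\rho_{jl}>0$, the matrix $\Lambda$ equals $2^{1/\rho_{jl}}$ on $\R^{N_l}$, and $\Theta$ is a fixed Schwartz function of integral zero, translated by $\nu_j$. The component $k=0$ is convolution with a translate of a fixed integrable function. Hence
\[
[U_j]_1+[U_j^*]_1\le C(1+|\nu|)^M .
\]

Let $U$ be the composition of the $U_j$, $j\notin I$, or the identity if there are none. It maps scalar functions to $\ell^2(\N^{I^c})$-valued functions. Define
\[
b_s(x)w=\sum_{|t|\le L,\ t_I=s}a^\nu_{t,I}(x)\,w_{t_{I^c}},\qquad w\in\ell^2(\N^{I^c}).
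\]
By (\ref{l2}), $\|b_s(x)\|\le C_K(1+|\nu|)^{-K}$ for every $K$.

Suppose $I\ne\emptyset$. Let $V$ be the operator (\ref{model}) with these $b_s$, with $\psi^i$ from (\ref{reproduce}), and with $\widehat{\chi^i}(\xi_i)=e^{2\pi\ii\nu_i\cdot\xi_i}\phi(\xi_i)$. Then $\|\chi^i\|_{(M)}\le C(1+|\nu|)^M$. By (\ref{factor}) and (\ref{reproduce}),
\[
\T_I^\nu=VU,\qquad(\T_I^\nu)^*=U^*V^* .
\]
Apply Lemma One and Lemma \ref{calculus}(iii). The indices add up to $|I|+(n-|I|)=n$, and the decay of $b_s$ absorbs the fixed powers of $1+|\nu|$.

If $I=\emptyset$, then $\T^\nu_If=b_sUf$ and $(\T^\nu_I)^*f=U^*(b_s^*f)$. The claim then follows from the bounds for $[U]_n$ and $[U^*]_n$ given by Lemma \ref{calculus}(iii). \eop

\begin{lemma}\label{partial Hardy}
For $0<p\le1$ and every $K$, we have $\|\T_I^\nu f\|_{\Lb^p}\le C_{p,K}(1+|\nu|)^{-K}\|\Sz f\|_{\Lb^p}$.
\end{lemma}

\noindent{\bf Proof:} Let $q=p/2$, and let $\M$ be the strong maximal operator. Peetre's inequality \cite[\S1.3.1]{Tr} states that $|u(x+z)|\le C_q(1+|z|)^{N/q}(\M|u|^q(x))^{1/q}$ when $\widehat u$ is supported in a fixed ball. After rescaling,
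\[
|\Delta_tf(x+2^{-t}z)|\le C_p(1+|z|)^{N/q}\big(\M|\Delta_tf|^q(x)\big)^{1/q}.
\]
Put $\Sz^*f=\big(\sum_t(\M|\Delta_tf|^q)^{2/q}\big)^{1/2}$. The Fefferman--Stein inequality \cite{FS}, applied in each variable, shows that $\M$ is bounded on $\Lb^2(\ell^{2/q})$. Thus $\|\Sz^*f\|_{\Lb^p}\le C_p\|\Sz f\|_{\Lb^p}$.

By (\ref{l2}) and the Cauchy--Schwarz inequality, the area function of the family (\ref{partial}) satisfies $\A\le C_{p,K}(1+|\nu|)^{-K}\Sz^*f$. If $I=\emptyset$, the same bound holds for $|\T_I^\nu f|$ itself. If $I\ne\emptyset$, apply Lemma \ref{LP2} to $h_s/\lambda$ and integrate against $\lambda^{p-1}d\lambda$. Since $q<p<2$, (\ref{reproduce}) gives $\|\T_I^\nu f\|_{\Lb^p}\le C_p\|\A\|_{\Lb^p}$. \eop

\section{Conclusion on the boundedness}

We now prove Theorem One (a). Let $\Pi_L=\sum_{|t|\le L}\Delta_t$. Its symbol $\prod_i\pi^i_L$ takes values in $[0,1]$ and tends to $1$ pointwise. By (\ref{elementary}) and (\ref{partial}),
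\[
\T\Pi_L=\sum_\nu\sum_I\T_I^\nu .
\]
Lemma \ref{partial weak} with $K>2N$ and Lemma \ref{calculus}(ii) give
\begin{equation}\label{uniform}
[\T\Pi_L]_n+[(\T\Pi_L)^*]_n\le C .
\end{equation}
Summing $p$-th powers in Lemma \ref{partial Hardy}, with $K>N/p$, gives $\|\T\Pi_Lf\|_{\Lb^p}\le C_p\|\Sz f\|_{\Lb^p}$ for $0<p\le1$.

For Schwartz $f$, we have $\T\Pi_Lf\to\T f$ pointwise. So $\T$ is bounded on $\Lb^2$ by (\ref{uniform}) and Fatou's lemma. It follows that $\T\Pi_Lf\to\T f$ and $\Pi_L\T^*f\to\T^*f$ in $\Lb^2$ for every $f\in\Lb^2$. Passing to subsequences that converge almost everywhere, we obtain (\ref{Hardy}) and
\[
[\T]_n+[\T^*]_n\le C .
\]
This yields (\ref{weak}) by homogeneity. Lemma \ref{calculus}(iv) gives (\ref{Lp}) for $p\le2$. Applied to $\T^*$, it gives (\ref{Lp}) for $p\ge2$ by duality.

The sufficiency statements in Theorem Two, and the algebra property, now follow from Lemmas \ref{classify} and \ref{algebra}.

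\section{Necessity and sharpness}

\noindent{\bf Proof of Theorem One (b):} Suppose that (\ref{osc}) fails for $J$. Fix a value $\zeta_{J^c}$ of $\xi_{J^c}$. For each $u$ such that the set $W_u$ in (\ref{W}) is nonempty, define
\[
\zeta^u_j=2^{u_j}e_j\quad(j\in J),\qquad\zeta^u_{J^c}=\zeta_{J^c},\qquad c_u=\ve_J(\zeta^u).
\]
For $\xi_J\in W_u$ and $j\in J$, we have $\frac12(1+|\xi_j|)\le1+|\zeta^u_j|\le2r_j(\xi)$. By (\ref{rr}), $r_i(\zeta^u)\sim r_i(\xi)$ for all $i$. Hence $\int\ve_J^2\,d\mu_J\le C\sum_uc_u^2$. So there is a sequence of choices of $\zeta_{J^c}$, and of finite sets $Z$ of such $u$, along which
\[
A_Z=\Big(\sum_{u\in Z}c_u^2\Big)^{1/2}\longrightarrow\infty .
\]
For each choice, put
\begin{equation}\label{test}
m_u(\xi)=\prod_{i=1}^n\varphi\Big(\frac{|\xi_i-\zeta_i^u|}{a\,r_i(\zeta^u)}\Big),\qquad\sigma_Z(x,\xi)=\sum_{u\in Z}c_u\,e^{-2\pi\ii x_J\cdot\zeta^u_J}\,m_u(\xi).
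\end{equation}
Since $r_j(\zeta^u)\sim2^{u_j}$ for $j\in J$, we can fix $0<a\le1/4$, independent of all choices, so that the $m_u$ have disjoint supports. By Lemma \ref{slow}, $r_i\sim r_i(\zeta^u)$ and $\ve_J\sim c_u$ on $\supp m_u$. The difference $D_h^{J'}\sigma_Z$ vanishes unless $J'\subset J$, and in that case $\ve_J\le\ve_{J'}$. Therefore the $\sigma_Z$ form a bounded set in the Fr\'echet space $\Sy(\ve)$.

Take a Schwartz function $g$ with $\|g\|_{\Lb^2}=1$ and $\supp\widehat g\subset\{|\xi|\le a\}$. Let
\[
f_Z(x)=A_Z^{-1}g(x)\sum_{u\in Z}c_ue^{2\pi\ii x\cdot\zeta^u},\qquad g_Z(x)=g(x)e^{2\pi\ii x_{J^c}\cdot\zeta_{J^c}} .
\]
Then $\T_{\sigma_Z}f_Z=A_Zg_Z$.

Zygmund's inequality \cite[Chapter V, \S8]{Zy} states that $\|\sum_{k\geq0}b_ke^{2\pi\ii2^ky}\|_{\Lb^p[0,1]}\le C_p\|b\|_{\ell^2}$ for $p<\infty$. For $p\ge2$, apply it in each $x_j$, $j\in J$, together with Minkowski's inequality. For $p<2$, use H\"older's inequality. This shows that the sum in $f_Z$ has $\Lb^p$-norm at most $C_pA_Z$ on every unit lattice cube. Hence $\|f_Z\|_{\Lb^p}\le C_p$.

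The linear functionals $\sigma\mapsto\langle\T_\sigma f_Z,g_Z\rangle$ are continuous on $\Sy(\ve)$. They take the value $A_Z$ at $\sigma_Z$, so they are not equicontinuous. By the Banach--Steinhaus theorem, they are unbounded at some $\sigma\in\Sy(\ve)$. Since $\|f_Z\|_{\Lb^p}\|g_Z\|_{\Lb^{p'}}\le C_p$, the operator $\T_\sigma$ is unbounded on every $\Lb^p$, $1<p<\infty$. \eop

\noindent{\bf Proof of the necessity in Theorem Two:} Suppose that (\ref{D1}) or (\ref{D2}) fails. By Lemma \ref{classify}, the construction above applies to the gauge (\ref{gauge}). Concavity gives $\min\{1,b\}\,\omega(s)\le\omega(bs)$. So on $\supp m_u$,
\[
c_u\big|e^{-2\pi\ii h_J\cdot\zeta_J^u}-1\big|\le C\sum_{j\in J}\omega(\vartheta_j/r_j)\min\{1,r_j|h_j|\}\le C\,\omega\Big(\sum_i\vartheta_i|h_i|\Big).
\]
Thus the $\sigma_Z$ are bounded in $\Sy^\omega_\delta$, and we apply the Banach--Steinhaus theorem in that space.

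If (\ref{D1}) fails, Lemma \ref{classify} lets us take $J=\{i\}$ and use only those $u$ for which $W_u$ meets $\{\vartheta_i\ge r_i\}$. Then $|\zeta^u_i|\le C\vartheta_i$ on $\supp m_u$. So the $\sigma_Z$ are bounded in $\Sy_\delta^\infty$, and the same argument applies there. \eop

\noindent{\bf Proof of Theorem One (c):} Let $K\ge3$ be a large integer and $\Gamma_K=\Gamma\cap K\Z^n$, with $\Gamma$ as in (\ref{cone}). Define
\[
\sigma_0(\xi)=\sum_{t\in\Gamma_K}\prod_{i=1}^n\phi(2^{-t_i}\xi_i),\qquad\T=\T_{\sigma_0}.
\]
The terms have disjoint supports, on which $r_i\sim2^{t_i}$. So $\sigma_0$ lies in every $\Sy(\ve)$ and every $\Sy^\infty_\delta$.

Let $\Omega^i$ be the inverse Fourier transform of $\phi$ on $\R^{N_i}$. It is real, and positive at the origin. Fix $0<a<1$ with $\Omega^i(y_i)\ge a$ for $|y_i|\le4a$. Write $\langle t\rangle=\sum_it_iN_i$ and $\Omega_t(y)=2^{\langle t\rangle}\prod_i\Omega^i(2^{t_i}y_i)$.

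Let $s\in\Gamma_K$, and suppose that $a\le2^{s_i}|y_i|\le4a$ for all $i$. Then $\Omega_s(y)\ge a^n2^{\langle s\rangle}$. Since the $\Omega^i$ decay rapidly, $|\Omega_t(y)|\le C2^{\langle s\rangle}\prod_i2^{-|t_i-s_i|}$, with $C$ independent of $K$. We can therefore fix $K$ so that
\[
\sum_{t\in\Gamma_K}\Omega_t(y)\ge a_02^{\langle s\rangle},\qquad a_0=a^n/2 .
\]
The series converges uniformly for these $y$. Put
\[
E_s=\{x\colon2a\le2^{s_i}|x_i|\le3a\hbox{ for all }i\},\qquad B_L=\{|x|\le a2^{-L}\}
\]
for real $L>0$. The sets $E_s$ are disjoint, $|E_s|\sim2^{-\langle s\rangle}$, and
\begin{equation}\label{lower}
\T{\bf1}_{B_L}\ge a_0|B_L|\,2^{\langle s\rangle}\quad\hbox{a.e. on }E_s,\qquad s\in\Gamma_K,\ \ |s|\le L .
\end{equation}

{\bf 1.} For large $L$, there are at least $cL^n$ indices $s$ in (\ref{lower}). So $\|\T{\bf1}_{B_L}\|_{\Lb^p}\ge c|B_L|L^{n/p}$ for $1<p\le2$. Taking $L=p'$, we find for $p$ near $1$ that
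\[
\|\T\|_{\Lb^p\to\Lb^p}\ge c|B_L|^{1/L}L^{n-n/L}\ge c(p')^n .
\]
Since $\T$ is self-adjoint, the bound for large $p$ follows by duality. For the remaining $p$, use $\|\T\|_{\Lb^p\to\Lb^p}\ge\sup|\sigma_0|=1$.

{\bf 2.} Given a large $u$, define $L$ by $a_0u|B_L|2^{L\langle\tau\rangle}=1$. Since $0<\langle\tau\rangle\le N/2$, we have $L\sim\log u$. Choose any $s_1,\ldots,s_{n-1}\in K\Z$ with $|s_i-L\tau_i|\le c_1L$. There is then a unique $s_n\in K\Z$ with
\[
0<\langle s\rangle-L\langle\tau\rangle\le KN_n .
\]
If $c_1$ is a small constant and $L$ is large, then $s\in\Gamma_K$ and $|s|\le L$. By (\ref{lower}), $\T(u{\bf1}_{B_L})>1$ on $E_s$, and $|E_s|\sim2^{-L\langle\tau\rangle}\sim u|B_L|$. There are at least $cL^{n-1}$ such $s$. Hence $\Psi(u)|B_L|\ge cL^{n-1}u|B_L|$, which is the claim. \eop

\section{Proof of the Littlewood--Paley inequalities}

\noindent{\bf Proof of Lemma \ref{LP1}:} This is classical Calder\'on--Zygmund theory. By Fubini's theorem, we may work on $E$. By a limiting argument, we may keep only finitely many $k$. Normalize $\|\Theta\|_{(M)}=1$, with $M$ large. Then $|\widehat\Theta(\xi)|\le C\min\{|\xi|,|\xi|^{-1}\}$. So $\sum_k|\widehat\Theta(\Lambda^{-k}\xi)|^2\le C$, and $G$ and $G^*$ are bounded on $\Lb^2$.

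Let $2^{\mu_l}$ be the diagonal entries of $\Lambda$, and put $\|y\|=\max_l|y_l|^{1/\mu_l}$. Then $\|\Lambda y\|=2\|y\|$. For a large $C_0$ and some $a>0$, the mean value theorem and the decay of $\Theta$ give
\[
\int_{\|y\|>C_0\|h\|}|\Theta_k(y-h)-\Theta_k(y)|\,dy\le C\min\big\{(2^k\|h\|)^a,(2^k\|h\|)^{-a}\big\}.
\]
The sum over $k$ is bounded. So the kernels of $G$ and $G^*$ satisfy H\"ormander's integral condition for the quasi-distance $\|x-y\|$. An $\Lb^2$-bounded operator on Hilbert space valued functions with such a kernel is of weak type $(1,1)$; see \cite[Chapter I, \S5 and \S6.4]{S}. \eop

\noindent{\bf Proof of Lemma \ref{LP2}:} By Fubini's theorem, we may freeze the variables $x_j$, $j\notin I$. Let $B=(2N+1)/q$, $K=B+1$ and $M\ge N+2+K$.

{\bf 1.} We first cut $\psi^i$ into compactly supported pieces. For $k\ge0$, let
\[
\theta^i_k=\psi^i\,\varphi(2^{-k}|\cdot|)-c^i_k\,\varphi(|\cdot|),
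\]
where $c^i_k$ is chosen to make the integral zero. Since $\int\psi^i=0$, we have $|c^i_k|\le C_q2^{-Kk}$. Put $\theta^i_{-1}=0$ and $\psi^{i,k}=\theta^i_k-\theta^i_{k-1}$. Then $\psi^i=\sum_k\psi^{i,k}$. Each $\psi^{i,k}$ has integral zero, is supported in $|y_i|\le2^{k+1}$, and satisfies $\|\psi^{i,k}\|_{(N+2)}\le C_q2^{-Kk}$.

For $l\in\N^I$, let $\psi^l_s(y)=\prod_{i\in I}2^{s_iN_i}\psi^{i,l_i}(2^{s_i}y_i)$. The Fourier transform of $\psi^{i,k}$ is bounded by $C_q2^{-Kk}\min\{|\xi_i|,|\xi_i|^{-1}\}$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{synthesis}
\Big\|\sum_s\psi^l_s*u_s\Big\|_{\Lb^2}\le C_q2^{-K|l|}\Big(\sum_s\|u_s\|_{\Lb^2}^2\Big)^{1/2}.
\end{equation}

{\bf 2.} Let $O_l=\{\A>2^{B|l|}\}$. An {\it $s$-rectangle} is a product of dyadic cubes of sides $2^{-s_i}$, $i\in I$. Let $h_s^l$ be the restriction of $h_s$ to the union of the $s$-rectangles $R$ with $|R\cap O_l|\le|R|/2$.

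If $x\in R$, then $R\subset x+2^{-s}Q_I$. Hence
\[
\frac1{|R|}\int_R|h_s|^2\le\int_{Q_I}|h_s(x+2^{-s}z)|^2dz .
\]
Integrate this over $x\in R\setminus O_l$, and sum over the selected $R$ and over $s$. We get
\[
\sum_s\|h^l_s\|_{\Lb^2}^2\le2\int_{O_l^c}\A^2\le2^{2B|l|+1}\int\min\{\A^2,1\}.
\]
Let $H=\sum_l\sum_s\psi_s^l*h_s^l$. Since $K=B+1$, (\ref{synthesis}) gives
\begin{equation}\label{good}
\big|\{|H|>1\}\big|\le\|H\|_{\Lb^2}^2\le C_q\int\min\{\A^2,1\}.
\end{equation}

{\bf 3.} The function $\sum_s\psi^l_s*(h_s-h^l_s)$ vanishes outside the union of the concentric dilates $2^{|l|+3}R$ of the rectangles with $|R\cap O_l|>|R|/2$. On this union, $\M{\bf1}_{O_l}\ge c2^{-N|l|}$. Since $\M$ is bounded on $\Lb^2$, the union has measure at most
\[
C2^{2N|l|}|O_l|\le C2^{(2N-Bq)|l|}\int_{\A>1}\A^q=C2^{-|l|}\int_{\A>1}\A^q .
\]
Summing over $l$, we see that $\sum_s\psi_s*h_s=H$ outside a set of measure at most $C\int_{\A>1}\A^q$. Together with (\ref{good}), this proves the lemma. \eop

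\end{document}
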